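# An elementary proof of the Marcinkiewicz theorem for Schur multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Marcinkiewicz theorem of Chuah, Liu and Mei for Schur multipliers on Schatten classes, including their bound $(p^2/(p-1))^3$. It works with finite matrices and uses only Hölder's inequality, duality, Riesz–Thorin interpolation and the QR decomposition. A separate argument shows that the optimal exponent is $3/2$.

## 1. Introduction

Write $\|\cdot\|_p$ for the norm of the Schatten class $S^p$, and $m\circ x=(m(i,j)x_{ij})$. Put $p'=p/(p-1)$ and $p^*=\max(p,p')$, so that $p^*\le p^2/(p-1)\le 2p^*$. All constants implied by $\lesssim$ are absolute.

Let $\mathcal M$ be the set of $m:\mathbb Z^2\to\mathbb C$ such that $|m|\le1$ and, for all $j\in\mathbb Z$ and $n\ge1$,

$$
\begin{aligned}
\sum_{2^{n-1}\le|k|<2^n}|m(j+k+1,j)-m(j+k,j)|&\le1,\\
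\sum_{2^{n-1}\le|k|<2^n}|m(j,j+k+1)-m(j,j+k)|&\le1.
\end{aligned}\tag{1}
$$

Up to rescaling $m$, the following is the main theorem of [4].

**Theorem 1 (Chuah–Liu–Mei).** *If $m\in\mathcal M$ and $1<p<\infty$, then $\|m\circ x\|_p\lesssim (p^*)^3\|x\|_p$ for all $x\in S^p(\ell^2(\mathbb Z))$.*

### Previous proofs

The Toeplitz case is due to Bourgain [2]. The proof in [4] transfers the problem to operator-valued Fourier multipliers, as Conde-Alonso, González-Pérez, Parcet and Tablate [5] did for Hörmander–Mikhlin symbols. It then applies a Littlewood–Paley theorem that rests on operator-valued BMO, its interpolation theory, and the noncommutative Khintchine inequality.

The simplest earlier proof known to me is by González-Pérez, Parcet, Pérez García and Ricard [7, Theorem B2(i)], whose statement does not track the dependence on $p$. Their scheme [7, §1.3] is short, but takes a Littlewood–Paley equivalence on $S^p$ as input. That equivalence comes from an unconditionality theorem and the noncommutative Khintchine inequality. The recent arguments of Mei [11] and Tian [15] concern the smaller Hörmander–Mikhlin class.

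### What is new

Section 2 proves Theorem 1 from scratch. It uses no Fourier analysis, transference, BMO or Khintchine inequality, and it quotes no Littlewood–Paley, unconditionality or martingale theorem. Even the bound for triangular truncation is proved. The main simplification is Lemma 4, where Littlewood–Paley theory is replaced by reordering the indices and factoring a triangular matrix.

Section 3, which is not needed for Theorem 1, answers the question in [4, §5.2] about the optimal order of the constant. To my knowledge the upper bound is new. The lower bound adapts a classical Fourier example.

**Theorem 2.** *For $1<p<\infty$, the supremum over $m\in\mathcal M$ of the norm of $x\mapsto m\circ x$ on $S^p$ is comparable to $(p^*)^{3/2}$.*

### Sources of ideas

- Lemma 3 is classical. Part (i) is the theorem of Macaev and Gohberg–Krein [6], proved here by M. Riesz's even-power trick. Part (ii) goes back to Birman and Solomyak; see [1].
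- Convex hulls of multipliers, and random orders as a source of square function estimates, are used in [7], where the orders are Gaussian.
- Tree decompositions of matrices appear in [8, 15]. Averaging over shifted dyadic grids is a standard device of Garnett–Jones and Nazarov–Treil–Volberg.
- The statement of Lemma 4 is a special case of the noncommutative Burkholder–Gundy inequalities, which originate in [13]. The use of factorization in its proof is modelled on Lust-Piquard and Pisier's proof of the noncommutative Paley inequality [10].

## 2. Proof of Theorem 1

By density it suffices to treat finite matrices. A Schur multiplier is its own adjoint for the pairing $\sum x_{ij}z_{ij}$, so it has the same norm on $S^p$ and $S^{p'}$.

### 2.1. Triangular truncation

Let $V$ be the set of finitely supported $v:\mathbb Z\to\mathbb C$ with $\sum_t|v(t)-v(t-1)|\le1$.

**Lemma 3.** *Let $x$ be a finite $I\times J$ matrix and $1<p<\infty$. Then $\|\mu\circ x\|_p\lesssim p^*\|x\|_p$ in each of the following cases:*

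*(i) $\mu(i,j)=1_{f(i)\le g(j)}$ for some $f:I\to\mathbb R$ and $g:J\to\mathbb R$;*

*(ii) $J\subset\mathbb Z$, and every row $\mu(i,\cdot)$ is the restriction of a function in $V$.*

*Proof.* (i) By Riesz–Thorin and duality we may assume that $p$ is an even integer. Put $w=(2\mu-1)\circ x$ and

$$
h=\begin{pmatrix}0&x\\x^*&0\end{pmatrix},\qquad k=\begin{pmatrix}0&w\\-w^*&0\end{pmatrix}.
$$

List $I\sqcup J$ by increasing values of $f$ and $g$, putting elements of $I$ first in case of ties. Then $h+k$ is strictly upper triangular, so $\operatorname{tr}(h+k)^p=0$. Expand this power and apply Hölder's inequality to every term except $k^p$. Since $k^*=-k$,

$$
\|k\|_p^p=|\operatorname{tr}k^p|\le(\|h\|_p+\|k\|_p)^p-\|k\|_p^p .
$$

Hence $\|k\|_p\le(2^{1/p}-1)^{-1}\|h\|_p\le 2p\|h\|_p$. This gives $\|w\|_p\le2p\|x\|_p$, and $\mu\circ x=(x+w)/2$.

(ii) If $v\in V$, then $v(j)=\sum_t(v(t)-v(t-1))1_{t\le j}$. So $v$ is a convex combination of functions $\zeta1_{t\le j}$ with $|\zeta|\le1$. Choosing $(\zeta,t)$ at random for each row, we get $\mu(i,j)=\mathbb E\,\zeta_i1_{t_i\le j}$. The factor $\zeta_i$ acts as left multiplication by a diagonal contraction, so (i) applies. ∎

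### 2.2. Binary levels

In §2.2 and §2.3, square matrices are indexed by $\{0,\dots,2^L-1\}$, with $L$ arbitrary. Write $i=\sum_{n=1}^L\beta_n(i)2^{n-1}$ in binary. Let $\ell(i,j)$ be the largest $n$ with $\beta_n(i)\ne\beta_n(j)$, and let $\ell(i,i)=0$. Thus $2^{\ell(i,j)}$ is the length of the smallest dyadic interval containing $i$ and $j$. Define

$$
x_n=1_{\ell=n}\circ x,\qquad
C(x)=\begin{pmatrix}x_1\\ \vdots\\ x_L\end{pmatrix},\qquad
U_n=\operatorname{diag}\big((-1)^{\beta_n(i)}\big).
$$

Then $(x^*)_n=(x_n)^*$ and $C(y)^*C(x)=\sum_{n\ge1}y_n^*x_n$.

**Lemma 4.** *Let $2\le p<\infty$.*

*(i) For every $x$, $\ \|C(x)\|_p\lesssim p\|x\|_p$.*

*(ii) If $y$ has zero diagonal, then $\|y\|_p\lesssim p\,\big(\|C(y)\|_p+\|C(y^*)\|_p\big)$.*

*Proof.* (i) Take independent uniform signs $\varepsilon_n$ and put $f(i)=\sum_n\varepsilon_n\beta_n(i)2^n$. If $\ell(i,j)=n\ge1$, the $n$-th digit decides the sign of $f(j)-f(i)$, and this sign is $\varepsilon_n(-1)^{\beta_n(i)}$. Therefore

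$$
H:=\big(1_{f(i)\le f(j)}-1_{-f(i)\le-f(j)}\big)\circ x=\sum_{n\ge1}\varepsilon_nU_nx_n .
$$

We have $\mathbb E\,H^*H=C(x)^*C(x)$. By the triangle inequality in $S^{p/2}$ and Lemma 3(i),

$$
\|C(x)\|_p^2\le\mathbb E\|H\|_p^2\lesssim p^2\|x\|_p^2 .
$$

(ii) Put $q=p'$ and $B=\|C(y)\|_p+\|C(y^*)\|_p$. It suffices to prove

$$
|\operatorname{tr}(y^*z)|\lesssim B\|z\|_q\qquad\text{for upper triangular }z.\tag{2}
$$

Indeed, applying (2) to $y^*$ and $z^*$ gives the same bound for lower triangular $z$. By Lemma 3(i), any $z$ is the sum of an upper and a lower triangular matrix, each of $S^q$ norm $\lesssim p\|z\|_q$. Then (ii) follows by duality.

To prove (2), we may assume by continuity that $z$ is invertible. Take the polar decomposition $z=U|z|$ and the QR decomposition $|z|^{1/2}=Qb$, with $Q$ unitary and $b$ upper triangular. Then $a=zb^{-1}=U|z|^{1/2}Q$ is also upper triangular, and

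$$
z=ab,\qquad \|a\|_{2q}=\|b\|_{2q}=\|z\|_q^{1/2}.
$$

Now $\operatorname{tr}(y^*ab)=\sum\overline{y_{ij}}\,a_{ik}b_{kj}$, summed over $i\le k\le j$ with $i<j$. The points $i$ and $j$ lie in opposite halves of a dyadic interval, and $k$ lies in one of these halves. So exactly one of $\ell(i,k)$ and $\ell(k,j)$ equals $\ell(i,j)$. Splitting the sum accordingly gives

$$
\begin{aligned}
\operatorname{tr}(y^*ab)&=\sum_{n\ge1}\operatorname{tr}(y_n^*a_nb)+\sum_{n\ge1}\operatorname{tr}(y_n^*ab_n)\\
&=\operatorname{tr}\big(C(y)^*C(a)\,b\big)+\operatorname{tr}\big(a\,C(b^*)^*C(y^*)\big).
\end{aligned}
$$

Since $2\le2q\le4$, part (i) gives $\|C(a)\|_{2q}+\|C(b^*)\|_{2q}\lesssim\|z\|_q^{1/2}$. Hölder's inequality with exponents $p,2q,2q$ yields (2). ∎

### 2.3. Dyadic multipliers

Call $T$ a *dyadic multiplier* if $Tx=\sum_{n\ge1}\mu_n\circ x_n$, where every row and every column of each $\mu_n:\mathbb Z^2\to\mathbb C$ lies in $V$.

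The tall matrix $C(Tx)$ is the Schur product of $C(x)$ with the symbol whose row $(n,i)$ is $\mu_n(i,\cdot)$. In the same way, $C((Tx)^*)$ is obtained from $C(x^*)$ using the rows $\overline{\mu_n(\cdot,i)}$. For $p\ge2$, Lemmas 4(ii), 3(ii) and 4(i), in that order, give

$$
\begin{aligned}
\|Tx\|_p&\lesssim p\,\big(\|C(Tx)\|_p+\|C((Tx)^*)\|_p\big)\\
&\lesssim p^2\big(\|C(x)\|_p+\|C(x^*)\|_p\big)\lesssim p^3\|x\|_p .
\end{aligned}\tag{3}
$$

### 2.4. Averaging over translations

Let $m\in\mathcal M$. Put $\varphi(t)=1/t$ on $[\frac14,\frac12)$ and $\varphi=0$ elsewhere, and define

$$
\mu_n(i,j)=m(i,j)\,\varphi\big(2^{-n}|i-j|\big),\qquad n\ge1 .
$$

The sequence $\psi(k)=\varphi(2^{-n}|k|)$ is supported in $2^{n-2}\le|k|<2^{n-1}$, is bounded by $4$, and has total variation at most $16$. Forward differences satisfy $\Delta(v\psi)(k)=\psi(k)\Delta v(k)+v(k+1)\Delta\psi(k)$. So (1) shows that all rows and columns of $\mu_n$ lie in $20V$.

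Let $x$ be indexed by $\{-N,\dots,N\}$. Choose $R$ with $2^R>4N$, and let $s$ be uniform on $\{2^R,\dots,2^{R+1}-1\}$. Fix $i\ne j$, put $r=|i-j|$, and let $n\le R$ be the integer with $2^{n-2}\le r<2^{n-1}$. This is the only $n$ for which $\mu_n(i,j)$ can be nonzero.

For $k\in\{n-1,n\}$, the points $i+s$ and $j+s$ lie in different dyadic intervals of length $2^k$ with probability $r/2^k$. Hence $\ell(i+s,j+s)=n$ with probability $r/2^{n-1}-r/2^n=r/2^n$. Since $\varphi(r/2^n)=2^n/r$,

$$
m(i,j)=\mathbb E_s\,\mu_{\ell(i+s,\,j+s)}(i,j)\qquad(i\ne j).\tag{4}
$$

For fixed $s$, relabel $i$ as $i+s$ and pad $x$ with zeros. The symbol inside the expectation, taken to be zero on the diagonal, then defines $20$ times a dyadic multiplier. The diagonal of $m\circ x$ has norm at most $\|x\|_p$. So (3) and (4) prove Theorem 1 for $p\ge2$, and duality gives the case $p<2$. ∎

**Remark.** The same proof gives complete boundedness. Replace each index by $d$ consecutive copies, and let $\beta_n$, $\ell$ and all symbols depend only on the original index. "Diagonal" then means block diagonal, and no constant depends on $d$. This also applies to the upper bound below.

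## 3. The sharp order: proof of Theorem 2

By duality we take $p\ge2$. By (4), the upper bound reduces to showing that a dyadic multiplier $T$ has norm $\lesssim p^{3/2}$. We use the symmetry

$$
U_nx_kU_n=x_k\quad(k<n),\qquad U_nx_nU_n=-x_n,\tag{5}
$$

and three standard matrix facts:

- $t\mapsto t^\alpha$ is operator decreasing on $(0,\infty)$ for $-1\le\alpha\le0$.
- $X\mapsto\operatorname{tr}X^\gamma$ is concave on positive matrices for $0<\gamma\le1$.
- (Golden–Thompson) $\operatorname{tr}e^{X+Y}\le\operatorname{tr}(e^Xe^Y)$ for Hermitian $X,Y$.

Step 1 adapts the weight argument behind the noncommutative Fefferman inequality [9, 13]. Step 2 uses a matrix version of the Chang–Wilson–Wolff exponential estimate, proved by Golden–Thompson as in [12].

### Step 1. A better square function bound

We claim that

$$
\|C(Tx)\|_p\lesssim p\|x\|_p\qquad(p\ge2).\tag{6}
$$

Let $q=p'$ and $\alpha=q/2-1$, and let $w$ have zero diagonal. For $\delta>0$ and $0\le n\le L$, put

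$$
W_n=\sum_{1\le k\le n}w_k,\qquad R_n=\delta 1+\sum_{1\le k\le n}w_k^*w_k .
$$

By (5), conjugation by $U_n$ fixes $R_n$ and $W_{n-1}$ and changes the sign of $w_n$. So the cross terms vanish in the first line below, and the first two facts give the second line:

$$
\begin{aligned}
\operatorname{tr}(W_nR_n^\alpha W_n^*)&=\operatorname{tr}(W_{n-1}R_n^\alpha W_{n-1}^*)+\operatorname{tr}\big(R_n^\alpha(R_n-R_{n-1})\big)\\
&\le\operatorname{tr}(W_{n-1}R_{n-1}^\alpha W_{n-1}^*)+\tfrac2q\big(\operatorname{tr}R_n^{q/2}-\operatorname{tr}R_{n-1}^{q/2}\big).
\end{aligned}
$$

Summing over $n$ gives $\|wR_L^{\alpha/2}\|_2^2\le2\operatorname{tr}R_L^{q/2}$. By Hölder's inequality,

$$
\|w\|_q\le\|wR_L^{\alpha/2}\|_2\,\big(\operatorname{tr}R_L^{q/2}\big)^{1/q-1/2}\le\sqrt2\,\big(\operatorname{tr}R_L^{q/2}\big)^{1/q}.
$$

Letting $\delta\to0$, we obtain $\|w\|_q\le\sqrt2\,\|C(w)\|_q$.

Now let $G$ be any tall matrix with blocks $G_1,\dots,G_L$. Then

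$$
\operatorname{tr}\big(G^*C(Tx)\big)=\operatorname{tr}(w^*x),\qquad\text{where } w=\sum_{n\ge1}(\overline{\mu_n}1_{\ell=n})\circ G_n .
$$

Each set $\{j:\ell(i,j)=n\}$ is an interval, and multiplication by the indicator of an interval preserves $V$. So Lemma 3(ii) gives $\|C(w)\|_q\lesssim p\|G\|_q$. Hence $\|w\|_q\lesssim p\|G\|_q$, and (6) follows by duality.

### Step 2. Projections

We claim that, for every orthogonal projection $P$ and every integer $p\ge2$,

$$
\|TP\|_p\lesssim p^{3/2}(\operatorname{tr}P)^{1/p}.\tag{7}
$$

Splitting each $\mu_n$ into its Hermitian and skew-Hermitian parts, we may assume that $\mu_n(j,i)=\overline{\mu_n(i,j)}$. Then $y=TP$ is Hermitian. Put $\theta=p^{-1/2}$ and

$$
A_n=\sum_{1\le k\le n}\big(\theta y_k-\tfrac12\theta^2y_k^2\big).
$$

Apply Golden–Thompson, then (5), then $\cosh t\le e^{t^2/2}$:

$$
\begin{aligned}
\operatorname{tr}e^{A_n}&\le\operatorname{tr}\big(e^{A_{n-1}}e^{\theta y_n-\theta^2y_n^2/2}\big)\\
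&=\operatorname{tr}\big(e^{A_{n-1}}\cosh(\theta y_n)\,e^{-\theta^2y_n^2/2}\big)\le\operatorname{tr}e^{A_{n-1}}.
\end{aligned}
$$

Thus $A=A_L$ satisfies $\operatorname{tr}e^A\le\operatorname{tr}1$. For real $t$ we have $t_+^p\le p!\,(e^t-1-t)$. Since $\operatorname{tr}y=0$ and $|\mu_n|\le1$, it follows that

$$
\|A_+\|_p^p\le-p!\operatorname{tr}A=\tfrac12\,p!\,\theta^2\|y\|_2^2\le p^p\operatorname{tr}P .
$$

Finally, $y\le\theta^{-1}A_++\frac\theta2\,C(y)^*C(y)$. Monotonicity of eigenvalues and (6) at the exponent $2p$ give

$$
\|y_+\|_p\le\theta^{-1}\|A_+\|_p+\tfrac\theta2\|C(y)\|_{2p}^2\lesssim(p/\theta+\theta p^2)(\operatorname{tr}P)^{1/p}.
$$

The same argument for $-T$ bounds $y_-$. This proves (7).

### Step 3. From projections to all matrices

This is Marcinkiewicz interpolation, written out to check that the constant is uniform in $p$. By Riesz–Thorin and the trivial case $p=2$, we may assume that $p\ge4$ is even. By (7), there is $K\lesssim p^{3/2}$ with $\|TP\|_s\le K(\operatorname{tr}P)^{1/s}$ for $s\in\{p/2,2p\}$.

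Every matrix is a combination, with unimodular coefficients, of four positive matrices of no larger norm. By duality, it therefore suffices to show that $|\operatorname{tr}(T(x)w^{p-1})|\lesssim K$ whenever $x,w\ge0$ and $\operatorname{tr}x^p=\operatorname{tr}w^p=1$.

Expanding the eigenvalues of $x$ in binary gives $x=\sum_{k\in\mathbb Z}2^kP_k$ with projections $P_k$. The numbers $\alpha_k=2^{kp}\operatorname{tr}P_k$ satisfy $\sum_k\alpha_k\le1$. Let $Q_l$ be the spectral projection of $w$ for $(2^{l-1},2^l]$, and put $\gamma_l=\operatorname{tr}(w^pQ_l)$, so that $\sum_l\gamma_l=1$.

Since $p-1=p/s'+(p/s-1)$ and $p/s-1\in\{1,-\frac12\}$, we have

$$
\|w^{p-1}Q_l\|_{s'}\le2\cdot2^{l(p/s-1)}\gamma_l^{1/s'}.
$$

Hölder's inequality now gives

$$
\big|\operatorname{tr}\big(2^kT(P_k)\,w^{p-1}Q_l\big)\big|\le2K\,2^{(l-k)(p/s-1)}\alpha_k^{1/s}\gamma_l^{1/s'} .
$$

Take $s=p/2$ if $l\le k$, and $s=2p$ otherwise. The right side is then at most $2K\,2^{-|k-l|/2}(\alpha_k+\gamma_l)$, whose sum over $k,l$ is $\lesssim K$. This proves the upper bound in Theorem 2.

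### Step 4. The lower bound

We use the Dirichlet kernel example behind the exponent $3/2$ for Fourier multipliers [3, 14]. Let $L=\lfloor p\rfloor\ge2$. Given signs $\varepsilon_1,\dots,\varepsilon_L$, put $\kappa(r)=\varepsilon_n/2$ for $2^{n-1}\le r<2^n$ and $1\le n\le L$, and put $\kappa=0$ elsewhere. Then $m(i,j)=\kappa(j-i)$ belongs to $\mathcal M$, because each sum in (1) has at most one nonzero term.

Let

$$
D_n(t)=\sum_{2^{n-1}\le r<2^n}e^{2\pi\mathrm irt},\qquad F=\tfrac12\sum_{n=1}^L\varepsilon_nD_n,\qquad I_k=[2^{-k},2^{1-k}].
$$

Since $|D_n(t)|=|\sin(2^{n-1}\pi t)/\sin\pi t|$, we have $\int_{I_k}|D_n|\ge\pi^{-2}$ for $n>k\ge1$. Averaging over the signs, the scalar Khintchine inequality and Minkowski's inequality give

$$
\mathbb E\int_0^1|F|\gtrsim\sum_{k=1}^{L-1}\int_{I_k}\Big(\sum_{n=1}^L|D_n|^2\Big)^{1/2}\gtrsim\sum_{k=1}^{L-1}\sqrt{L-k}\gtrsim p^{3/2}.
$$

Fix signs with $\int_0^1|F|\gtrsim p^{3/2}$, and a unimodular function $g$ with $gF=|F|$. Define

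$$
x_{ij}=\int_0^1g(t)e^{2\pi\mathrm i(j-i)t}\,dt,\qquad 0\le i<2^L,\quad 0\le j<2^{L+1}.
$$

This matrix is a corner of multiplication by $g$ on $L^2[0,1]$, so it is a contraction. Its rank is at most $2^L$, so $\|x\|_p\le2^{L/p}\le2$. Every row of $m\circ x$ sums to $\int_0^1|F|$. Applying $m\circ x$ to the all-ones vector gives

$$
\|m\circ x\|_p\ge\|m\circ x\|_\infty\ge2^{-1/2}\int_0^1|F|\gtrsim p^{3/2}.
$$

This completes the proof of Theorem 2. ∎
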